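\documentclass{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\C{\mathbf{C}}
\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\A{\mathcal{A}}
\def\GL{\mathrm{GL}}
\def\Hom{\mathrm{Hom}}
\def\Red{\mathrm{Red}}
\def\diag{\mathrm{diag}}
\def\codim{\mathrm{codim}\,}
\def\Nm{\mathrm{N}}
\def\ii{\mathrm{i}}
\def\dd{\mathrm{d}}
\def\bG{\overline{\Gamma}}
\def\bL{\overline{L}}
\def\bpi{\boldsymbol{\pi}}


\begin{document}

\title[Almost-crystallographic groups from reflection groups]{Almost-crystallographic quotients of complex braid groups and their finite subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be a complex reflection group, with braid group $B$ and pure braid group $P$. For every $k$ we determine which subgroups of $W$ lift to the quotient of $B$ by the $k$-th term of the lower central series of $P$. We obtain almost-crystallographic groups with no $p$-torsion for $p\leq k$, we classify their finite subgroups up to conjugacy, and we list the torsion-free ones.
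\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Gon\c calves, Guaschi and Ocampo showed in \cite{GGO1} that the usual braid group $B_n$, taken modulo the commutator subgroup of the pure braid group $P_n$, is a crystallographic group without involutions. Marin \cite{MARIN} extended both facts to the group $B/(P,P)$ attached to any complex reflection group $W$. Beck and Marin \cite{BM} then found the finite subgroups of this quotient: a subgroup $G$ of $W<\GL(V)$ lifts to $B/(P,P)$ if and only if the stabilizer in $G$ of each reflecting hyperplane $H$ acts trivially on $V/H$.

The commutator subgroup is the second term of the lower central series $\Gamma_k=\Gamma_k(P)$. The later terms have been considered for the usual braid group. It is proved in \cite{GGO2} that $B_n/\Gamma_k(P_n)$ is almost-crystallographic, and that for $k=3$ its finite element orders are those of $\mathfrak{S}_n$ which are prime to $6$. Some non-abelian finite subgroups for $k=3$ are constructed in \cite{GGO3}. That paper leaves open the classification of the finite subgroups for $k=3$, and even the determination of the torsion for $k\geq 4$.

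Here we solve these problems for \emph{every} $k$ and \emph{every} complex reflection group. Call a flat an intersection of reflecting hyperplanes. Our main result, theorem \ref{thm:main}, is that \emph{a subgroup $G$ of $W$ lifts to $B/\Gamma_k$ if and only if, for every flat $Y$ of codimension less than $k$, the stabilizer of $Y$ in $G$ acts trivially on $V/Y$.} The same criterion holds for $B/\bG_k$, where $\bG_k/\Gamma_k$ is the torsion subgroup of $P/\Gamma_k$, and there the lift is unique up to conjugacy. One has $\bG_k=\Gamma_k$ if $k=2$, and for all $k$ if $W=\mathfrak{S}_n$.

The group $B/\bG_k$ is almost-crystallographic, and it follows from the criterion that it has no element of prime order $p\leq k$. For $k=2$ these are theorems 2.1 and 2.5 of \cite{MARIN}. For Weyl groups the criterion just says that $|G|$ is prime to $k!$. In particular the finite subgroups of $B_n/\Gamma_k(P_n)$ are the subgroups of $\mathfrak{S}_n$ of order prime to $k!$.

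In section \ref{sect:main} we introduce the groups, state the criterion, and decompose the lower central quotients of $P$ along the flats. The criterion is proved in section \ref{sect:torsion}. The lifts are built by a repeated use of Shapiro's lemma, which extends the argument of \cite{BM}. To prove that there are no others, we show that a torsion element would provide one root too many for a polynomial modulo $p$, whose leading coefficient comes from counting the reflection factorizations of a Coxeter element. In section \ref{sect:infranil} we find all the pairs $(W,k)$ for which $B/\bG_k$ is the fundamental group of an infra-nilmanifold.

The existence and the uniqueness of the lifts do not depend on the Shephard-Todd classification. Our proof that the criterion is necessary does use it.

\section{Main construction}
\label{sect:main}

\subsection{Reminder on almost-Bieberbach groups}

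A group is almost-crystallographic if and only if it has a finitely generated torsion-free normal subgroup of finite index which is maximal among nilpotent subgroups. The finite quotient is called the holonomy group. The torsion-free almost-crystallographic groups, or almost-Bieberbach groups, are the fundamental groups of the compact infra-nilmanifolds. We refer to chapters 2 and 3 of \cite{DEKIMPE}.

For a finitely generated group $P$ we set $\Gamma_1=P$ and $\Gamma_{k+1}=(P,\Gamma_k)$, and we let $\bG_k$ be the preimage in $P$ of the torsion subgroup of $P/\Gamma_k$. Both series are central and are respected by group homomorphisms, and $P/\bG_k$ is torsion-free. We write $L_j=L_j(P)=\Gamma_j/\Gamma_{j+1}$ and $\bL_j=\bG_j/\bG_{j+1}$. The group $\bL_j$ is a lattice in $\Q\otimes L_j$.

\subsection{Complex braid groups}
\label{sect:braid}

Let $\A$ be a finite set of linear hyperplanes in a complex vector space $V$, let $X$ be their complement, and view $P=\pi_1(X)$ as the deck group of the universal cover $\tilde X$. For $H\in\A$ with equation $\varphi_H$, put $\omega_H=\frac{1}{2\pi\ii}\dd\varphi_H/\varphi_H$. The group $P^{ab}=H_1(X,\Z)$ is free abelian, with basis $(c_H)_{H\in\A}$ dual to the $\omega_H$ (see \cite{OT}).

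If $G<\GL(V)$ is a finite group preserving $\A$, let $E_G$ be the group of the homeomorphisms of $\tilde X$ which cover an element of $G$. There is an exact sequence $1\to P\to E_G\to G\to1$, and $G$ acts on $P^{ab}$ by $g.c_H=c_{gH}$. We say that $G$ \emph{lifts modulo} $\Gamma_k$ if the projection $E_G/\Gamma_k\to G$ has a section which is a group homomorphism, and likewise for $\bG_k$.

Let $\A'\subset\A$ be $G$-stable. We regard it as an arrangement in $V'=V/\bigcap\A'$, with complement $X'$ and fundamental group $P'$, and we let $G'$ be the image of $G$ in $\GL(V')$. Choose a lift $f:\tilde X\to\tilde X'$ of the projection $X\to X'$. The equation $f\circ\beta=q(\beta)\circ f$ defines a homomorphism
\begin{equation}\label{eq:forget}
q:E_G\to E_{G'}
\end{equation}
which covers $G\to G'$ and extends the natural surjection $P\to P'$.

When $\A$ is the set of reflecting hyperplanes of a complex reflection group $W$, the action of $W$ on $X$ is free by Steinberg's theorem, and $E_W=\pi_1(X/W)$ is the braid group $B$ of \cite{BMR}. For $G<W$, the group $E_G$ is the preimage of $G$ in $B$.

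\begin{theorem}\label{thm:ac}
Let $W$ be a complex reflection group, $G<W$ and $k\geq2$. Then $E_G/\bG_k$ is almost-crystallographic, with holonomy group $G/(G\cap Z(W))$. In particular $B/\bG_k$ is almost-crystallographic, with holonomy group $W/Z(W)$.
\end{theorem}
\begin{proof}
By theorem 2.1 of \cite{MARIN}, the group $E_{Z(W)}$ is generated by $P$ and a central subgroup of $B$, and $E_{Z(W)}/\Gamma_2$ is free abelian. Since $P/\bG_k$ is nilpotent and torsion-free, so is $E_{Z(W)}/\bG_k$, and so is its subgroup $N=E_{G\cap Z(W)}/\bG_k$. This subgroup is finitely generated, and it is normal of finite index in $E_G/\bG_k$. If $N$ and an element above $g\in G$ generate a nilpotent group, then the action of $g$ on $P^{ab}$ is unipotent and of finite order, hence trivial. So $g$ stabilizes all the reflecting hyperplanes, commutes with all the reflections, and lies in $Z(W)$. Thus $N$ is maximal nilpotent.
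\end{proof}

\subsection{The depth of a subgroup}

A \emph{flat} is the intersection of a subset of $\A$, the space $V$ included. We denote by $G_Y$ the setwise stabilizer in $G$ of a flat $Y$. We define the \emph{depth} of $G$ to be
$$
\delta(G)=\min\{\codim Y\ ;\ Y \mbox{ is a flat and } G_Y \mbox{ acts nontrivially on } V/Y\},
$$
with $\min\emptyset=\infty$. The following theorem will be proved in section \ref{sect:torsion}.

\begin{theorem}\label{thm:main}
Let $W$ be a complex reflection group, $G<W$ and $k\geq 2$. The following are equivalent.
\begin{enumerate}
\item $G$ lifts modulo $\Gamma_k$.
\item $G$ lifts modulo $\bG_k$.
\item $\delta(G)\geq k$.
\end{enumerate}
Any two lifts of $G$ modulo $\bG_k$ are conjugate under $P$. Consequently the projection $B/\bG_k\to W$ induces a bijection between the conjugacy classes of finite subgroups of $B/\bG_k$ and the conjugacy classes of subgroups of $W$ of depth at least $k$.
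\end{theorem}

We shall use two bounds on the depth. We write $\zeta_p=e^{2\pi\ii/p}$. For $p=2$, the argument for the first bound is the one which opens the proof of theorem 2.5 in \cite{MARIN}.

\begin{lemma}\label{lem:bounds}
Let $W<\GL(V)$ be a complex reflection group and $p$ a prime.
\begin{enumerate}
\item If $g\in W$ has order $p$, there is a $g$-stable flat $Y$ with $1\leq\codim Y\leq p-1$ such that $g$ fixes no nonzero vector of $V/Y$.
\item Assume that the representation $V$ of $W$ is defined over $K\subset\C$. If a $p$-element of $W$ stabilizes a flat $Y$ and acts nontrivially on $V/Y$, then $\codim Y\geq[K(\zeta_p):K]$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Steinberg's theorem some $H\in\A$ contains the fixed space $V^g$. Then $\sum_{i=0}^{p-1}\varphi_H\circ g^i=0$, so $Y=\bigcap_i g^iH$ has codimension at most $p-1$. It contains $V^g$ and $g$ is semisimple, whence (1). In (2), the flat $Y$ is defined over $K$. A power of the given element has a primitive $p$-th root of unity as an eigenvalue on $V/Y$, and its characteristic polynomial there has coefficients in $K$.
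\end{proof}

\subsection{Decomposition along the flats}

For a flat $Y$, let $X_Y\subset V/Y$ be the complement of the hyperplanes containing $Y$, let $P_Y=\pi_1(X_Y)$, and let $q_Y:P\to P_Y$ be the natural map. Take a small ball $D$ around a point of $Y$ which lies on no other hyperplane. Then $X\cap D\to X_Y$ is a homotopy equivalence, so the inclusion $X\cap D\subset X$ provides a section $\iota_Y$ of $q_Y$. The endomorphism $\varepsilon_Y=\iota_Yq_Y$ of $P$ fixes $c_H$ if $H\supset Y$, and kills $c_H$ otherwise. Retractions of this kind are a standard tool for the lower central series of an arrangement group, see for instance \cite{PS,LOFWALL}. We need them in the following form.

\begin{lemma}\label{lem:flats}
Let $\Lambda$ be a subring of $\Q$, let $j\geq1$, and let $M$ be the quotient of $\Lambda\otimes(P^{ab})^{\otimes j}$ by a submodule which is stable under all the endomorphisms of $P$. Let $M^Y\subset M$ be spanned by the images of the $c_{H_1}\otimes\dots\otimes c_{H_j}$ with $H_1\cap\dots\cap H_j=Y$. Then
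$$
M=\bigoplus_{1\leq\codim Y\leq j}M^Y,
$$
and the projections onto the summands are integral linear combinations of the maps induced by the $\varepsilon_Z$. If $G$ preserves $\A$, then $g.M^Y=M^{gY}$ for $g\in G$.
\end{lemma}
\begin{proof}
These submodules span $M$. The map $\varepsilon_Y$ is the identity on $M^Z$ if $Z\supset Y$, and is zero on it otherwise. Suppose that $\sum x_Z=0$ with $x_Z\in M^Z$ not all zero. Choosing $Y$ maximal with $x_Y\neq0$ and applying $\varepsilon_Y$, we get $x_Y=0$, a contradiction. So the sum is direct. The projection onto $M^Y$ is $\varepsilon_Y$ minus the projections onto the $M^Z$ with $Z\supsetneq Y$, which gives the second assertion by induction. The last one follows from $g.c_H=c_{gH}$.
\end{proof}

The lemma applies to $L_j$, which is a quotient of $(P^{ab})^{\otimes j}$ through iterated commutators. Thus $L_j=\bigoplus L_j^Y$, and $q_Y$ identifies $L_j(P_Y)$ with the quotient $\bigoplus_{Z\supset Y}L_j^Z$ of $L_j$. The lattice $\bL_j\subset\Q\otimes L_j$ is stable under the $\varepsilon_Z$, so it is the direct sum of the groups $\bL_j^Y=\bL_j\cap(\Q\otimes L_j^Y)$. For $M=L_j$ or $\bL_j$, Shapiro's lemma (\cite{BROWN}, III.6) says that restriction followed by projection is an isomorphism
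\begin{equation}\label{eq:shapiro}
H^i(G,M)\simeq\bigoplus_{Y}H^i(G_Y,M^Y),
\end{equation}
where $Y$ runs over representatives of the $G$-orbits of flats.

\section{Possible torsion inside $B/\Gamma_k$}
\label{sect:torsion}

\subsection{Construction of finite subgroups}

This half of the theorem holds for any arrangement.

\begin{proposition}\label{prop:lift}
Let $G<\GL(V)$ be a finite group preserving $\A$, with $\delta(G)\geq k$. Then $G$ lifts modulo $\Gamma_k$, and any two lifts of $G$ modulo $\bG_k$ are conjugate under $P$.
\end{proposition}
\begin{proof}
In this proof all the flats have codimension less than $k$. For such a flat $Y$ the group $G_Y$ acts trivially on $V/Y$. It therefore stabilizes every flat containing $Y$, and acts trivially on $L_j^Y$ and $\bL_j^Y$. Moreover \eqref{eq:forget} extends $q_Y$ to a homomorphism $q_Y:E_{G_Y}\to P_Y$. Its kernel $K_Y$ consists of the $\beta\in E_{G_Y}$ with $f_Y\circ\beta=f_Y$, where $f_Y:\tilde X\to\tilde X_Y$ is any lift of the projection. From this description we get
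\begin{equation}\label{eq:K}
\beta K_Y\beta^{-1}=K_{gY}\ \mbox{ for $\beta\in E_G$ above $g$},\qquad K_Y\subset K_Z\ \mbox{ for } Y\subset Z.
\end{equation}
Since $q_Y(P)=P_Y$, the group $K_Y$ maps onto $G_Y$.

We show by induction on $j\leq k$ that there is a lift $s:G\to E_G/\Gamma_j$ such that
\begin{equation}\label{eq:normal}
s(G_Y)\subset K_Y\Gamma_j/\Gamma_j\quad\mbox{for all } Y.
\end{equation}
For $j=1$ we take the identity of $G$. Suppose that $s$ is given for some $j<k$, and let $\hat E$ be the preimage of $s(G)$ in $E_G/\Gamma_{j+1}$. It is an extension of $G$ by $L_j$. Let $\hat E_Y\subset \hat E$ be the preimage of $G_Y$.

By \eqref{eq:normal}, any $x\in\hat E_Y$ can be written $x=\kappa\ell$, with $\kappa$ in the image of $K_Y$ and $\ell=\sum_Z\ell^Z\in L_j$. Hence $q_Y$ induces a homomorphism $\hat E_Y\to L_j(P_Y)$, which maps $x$ to $\sum_{Z\supset Y}\ell^Z$. Taking one component, we get a homomorphism
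$$
\theta_Y:\hat E_Y\to L_j^Y,\qquad x\mapsto\ell^Y,
$$
which extends the projection $L_j\to L_j^Y$. By \eqref{eq:K} we have $\theta_{gY}(\beta x\beta^{-1})=g.\theta_Y(x)$ for $\beta\in\hat E$ above $g$, and $\theta_Z(x)=\ell^Z$ for $Z\supset Y$.

Under \eqref{eq:shapiro}, the $Y$-component of the class of $\hat E$ in $H^2(G,L_j)$ is the class of the extension $\hat E_Y/\bigoplus_{Z\neq Y}L_j^Z$ of $G_Y$ by $L_j^Y$. It vanishes, because $\theta_Y$ is a retraction onto $L_j^Y$. So there is a lift $s':G\to\hat E$. Each $\theta_Y\circ s'$ belongs to $\Hom(G_Y,L_j^Y)=H^1(G_Y,L_j^Y)$. By \eqref{eq:shapiro} in degree $1$, we may multiply $s'$ by a cocycle $G\to L_j$ so that $\theta_Y\circ s'=0$ for one flat $Y$ in each orbit. Conjugating by the elements of $s'(G)$, we see that $\theta_Y\circ s'=0$ for all $Y$.

Now let $x=\kappa\ell\in s'(G_Y)$. Then $\ell^Z=\theta_Z(x)=0$ for all $Z\supset Y$, so $x$ has trivial image in $P_Y/\Gamma_{j+1}(P_Y)$. As $\Gamma_{j+1}$ maps onto $\Gamma_{j+1}(P_Y)$, this means that $x\in K_Y\Gamma_{j+1}/\Gamma_{j+1}$. The induction is complete.

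For $j<k$ we have $H^1(G,\bL_j)=\bigoplus_Y\Hom(G_Y,\bL_j^Y)=0$, since $\bL_j$ is torsion-free. So two lifts modulo $\bG_{j+1}$ which agree modulo $\bG_j$ are conjugate under $\bL_j$. The uniqueness follows by induction on $j$.
\end{proof}

\begin{remark}
The converse fails for general arrangements. Let $V\subset\C^5$ be given by $\sum z_i=0$, let $\A$ consist of the five hyperplanes $z_i=0$, and let $G$ permute the coordinates cyclically. Then $\delta(G)=4$. But $\A$ is generic, so $P$ is abelian and isomorphic to $\Z G$, and $G$ lifts to $E_G$ itself.
\end{remark}

\subsection{An obstruction from reflection factorizations}

If $W$ has rank $r$ and $c\in W$, we let $\Red(c)$ denote the number of $r$-tuples of reflections of $W$ whose product is $c$. Reflections of all orders are allowed, so that $\Red(c^{-1})=\Red(c)$.

\begin{proposition}\label{prop:key}
Let $W<\GL(V)$ be a complex reflection group of rank $r=\dim V\geq1$. Let $w=\lambda c$, with $c\in W$ and $\lambda\in\C^\times$, be an element of prime order $p$ of $\GL(V)$. Assume that
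\begin{enumerate}
\item $w$ fixes no nonzero vector, and stabilizes no flat other than $0$ and $V$;
\item $p^r$ does not divide $\Red(c)$.
\end{enumerate}
Then $\langle w\rangle$ does not lift modulo $\bG_{r+1}$.
\end{proposition}
\begin{proof}
Put $E=E_{\langle w\rangle}$, and suppose that there is $\gamma_0\in E$ above $w$ with $\gamma_0^p\in\bG_{r+1}$.

\smallskip
\emph{Step 1: roots of the powers of the full twist.} If $x$ is an eigenvector of $w$, the smallest flat containing $x$ is $w$-stable and nonzero. It is therefore $V$, that is, $x\in X$. A subspace of dimension at least $2$ meets every hyperplane nontrivially, so the eigenspaces are lines. Hence the eigenvalues of $w$ are $\zeta_p^{m_1},\dots,\zeta_p^{m_r}$ with $0<m_1<\dots<m_r<p$. In particular $r<p$. We set $m_0=0$.

Let $(\phi_\theta)$ be the flow on $\tilde X$ which lifts $x\mapsto e^{2\pi\ii\theta}x$. It commutes with $E$, so $\bpi=\phi_1\in P$ is central in $E$. For $1\leq i\leq r$, take $\tilde x\in\tilde X$ above an eigenvector for $\zeta_p^{m_i}$, and let $\gamma_i\in E$ be the element above $w$ with $\gamma_i(\tilde x)=\phi_{m_i/p}(\tilde x)$. Then $\gamma_i^p=\bpi^{m_i}$, as these deck transformations agree at $\tilde x$. These are the usual lifts of a regular element, which also appear in \cite{MARIN}.

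Let $J$ be the ideal of $\Q E$ generated by the $x-1$ for $x\in P$. We work from now on in the algebra $\Q E/J^{r+1}$. The image of $P$ in it is a unipotent, hence torsion-free, group in which $\Gamma_{r+1}$ is trivial. So $\bG_{r+1}$ is trivial there as well, and
\begin{equation}\label{eq:roots}
\gamma_i^p=\bpi^{m_i}\qquad(0\leq i\leq r).
\end{equation}
Let $\Lambda=\Z_{(p)}$. Let $R$ be the image of $\Lambda P$ in this algebra, and $I\subset R$ the image of the augmentation ideal. We have $I^{r+1}=0$.

\smallskip
\emph{Step 2: a trace.} Let $a_H\in\Z W$ be the sum of the reflections with hyperplane $H$, and let $T=\sum_H a_H$. Let $W'$ be the finite group generated by $W$ and the scalar $\lambda$. Then $T$ is central in the algebra $U=\C W'[t]/(t^{r+1})$. We use the monodromy of the form $\Omega=\sum_Ha_H\omega_H$, as in section 4 of \cite{BMR}. This form is closed and satisfies $\Omega\wedge\Omega=0$, because for each flat $Y$ of codimension $2$ the sum $\sum_{H\supset Y}a_H$ commutes with each of its terms. So there is a function $F:\tilde X\to1+tU$ with $\dd F=-t\Omega F$.

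If $\beta\in E$ lies above $g$, then $g^*\Omega=g\Omega g^{-1}$, so $F\circ\beta$ and $gF$ satisfy the same differential equation. Therefore $\rho(\beta)=F(\beta \tilde x)^{-1}gF(\tilde x)$ does not depend on $\tilde x$, and this defines a homomorphism $\rho:E\to U^\times$. The periods of the $\omega_H$ are integers, and $\Omega$ restricts to $T\dd\theta$ along the flow. Hence
$$
\rho(\beta)\in g+tU,\qquad\rho(P)\subset1+t\,\Z W+t^2U,\qquad\rho(\bpi)=\exp(tT).
$$
In particular $\rho$ extends to the algebra $\Q E/J^{r+1}$.

For $y$ in this algebra, let $\tau(y)\in\C$ be the coefficient in $\rho(y)$ of the basis element $t^r[\lambda]$ of $U$, where $[\lambda]$ denotes $\lambda$ viewed as an element of $W'$. As $[\lambda]$ is central, the $\Q$-linear map $\tau$ is invariant under conjugation. Set $\gamma=\gamma_1$. Since $\rho(I^r)\subset t^r\Lambda W$, we have
\begin{equation}\label{eq:integral}
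\tau(I^r\gamma)\subset\Lambda.
\end{equation}
By \eqref{eq:roots}, the element $z=\rho(\gamma_i)\exp(-m_itT/p)$ of $w+tU$ satisfies $z^p=1$. It is conjugate to $w$, by the unit $\frac1p\sum_{l=0}^{p-1}z^lw^{-l}\in 1+tU$. So $\rho(\gamma_i)$ is conjugate to $\exp(m_itT/p)\,w$, and
\begin{equation}\label{eq:value}
\tau(\gamma_i)=\frac{\Red(c)}{r!\,p^r}\,m_i^r\qquad(0\leq i\leq r).
\end{equation}

\smallskip
\emph{Step 3: a polynomial family of approximate roots.} Let $\sigma$ be the automorphism $u\mapsto\gamma u\gamma^{-1}$ of $R$. We have $\sigma^p=1$, because $\gamma^p$ is central. For $u\in R$ put
$$
\Nm(u)=u\,\sigma(u)\cdots\sigma^{p-1}(u),\qquad\nu(u)=u+\sigma(u)+\dots+\sigma^{p-1}(u).
$$
Then $(u\gamma)^p=\Nm(u)\bpi^{m_1}$, and
\begin{equation}\label{eq:linear}
\Nm(u+b)\equiv\Nm(u)+\nu(b)\bmod I^{j+1}\qquad\mbox{for } u\in1+I,\ b\in I^j,\ j\geq1.
\end{equation}
Every endomorphism of $P$ acts on $R$ and preserves $I$, so lemma \ref{lem:flats} applies to $I^j/I^{j+1}$. For $1\leq j<r$, the flats which occur are permuted freely by $\langle w\rangle$, by assumption (1). Thus $I^j/I^{j+1}$ is induced from the trivial subgroup, and
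\begin{equation}\label{eq:tate}
\ker(1-\sigma)=\mathrm{im}\,\nu,\quad\ker\nu=\mathrm{im}(1-\sigma)\qquad\mbox{on } I^j/I^{j+1},\ 1\leq j<r.
\end{equation}

Let $\xi$ be a central indeterminate fixed by $\sigma$. Let $S\subset R[\xi]$ be the $\sigma$-stable subring of the polynomials $\sum b_l\xi^l$ with $b_l\in I^l$ for all $l$. Since $r<p$, the central polynomial $\Pi=\sum_{l=0}^r\binom{\xi}{l}(\bpi-1)^l$ lies in $S$. It satisfies $\Pi(n)=\bpi^n$ for all $n\in\Z$.

We claim that for $1\leq j\leq r$ there is $u_j\in S\cap(1+I[\xi])$, of degree less than $j$, with $\Nm(u_j)\equiv\Pi\bmod I^j[\xi]$. We take $u_1=1$. Given $u_j$ with $j<r$, let $e=\Pi-\Nm(u_j)\in S\cap I^j[\xi]$. Modulo $I^{j+1}[\xi]$ it has degree at most $j$, by the definition of $S$. From $u_j\,\sigma(\Nm(u_j))=\Nm(u_j)\,u_j$ we get $u_j\,\sigma(e)=e\,u_j$, hence $\sigma(e)\equiv e\bmod I^{j+1}[\xi]$. By \eqref{eq:tate} there is $b\in I^j[\xi]$ of degree at most $j$ with $\nu(b)\equiv e\bmod I^{j+1}[\xi]$. Then $b\in S$, and $u_{j+1}=u_j+b$ is as required by \eqref{eq:linear}, which holds in $R[\xi]$ too. This proves the claim. We obtain a complex polynomial $Q$ of degree less than $r$ such that
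$$
Q(m)=\tau\big(u_r(m-m_1)\,\gamma\big)\qquad\mbox{for all } m\in\Z.
$$

\smallskip
\emph{Step 4: uniqueness of approximate roots.} We show that, if $u,v\in1+I$ satisfy $\Nm(u)\equiv\Nm(v)\equiv\bpi^n\bmod I^r$ for some $n\in\Z$, then $\tau(u\gamma)-\tau(v\gamma)\in\Lambda$.

Suppose that $v=u+b$ with $b\in I^j$ and $1\leq j<r$. By \eqref{eq:linear} we have $\nu(b)\in I^{j+1}$, so by \eqref{eq:tate} there is $a\in I^j$ with $b\equiv a-\sigma(a)\bmod I^{j+1}$. Then
$$
(1+a)\,u\gamma\,(1+a)^{-1}=u'\gamma,\qquad u'=(1+a)\,u\,(1+\sigma(a))^{-1}\equiv v\bmod I^{j+1}.
$$
Moreover $\Nm(u')$ is conjugate to $\Nm(u)$, so it is still congruent to $\bpi^n$ modulo $I^r$. By induction on $j$, the element $u\gamma$ is conjugate to an element of $v\gamma+I^r\gamma$, and we conclude by \eqref{eq:integral}.

\smallskip
\emph{Step 5: interpolation.} For $0\leq i\leq r$ write $\gamma_i=v_i\gamma$ with $v_i\in P$. By \eqref{eq:roots} we have $\Nm(v_i)=\bpi^{m_i-m_1}$. Step 4 applied to $u_r(m_i-m_1)$ and $v_i$, together with \eqref{eq:value}, shows that the polynomial
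$$
\frac{\Red(c)}{r!\,p^r}\,\xi^r-Q(\xi)
$$
takes values in $\Lambda$ at $m_0,\dots,m_r$. These $r+1$ integers are distinct modulo $p$, so by Lagrange interpolation all its coefficients lie in $\Lambda$. As $\deg Q<r$, it follows that $p^r$ divides $\Red(c)$. This contradicts assumption (2).
\end{proof}

\subsection{Critical pairs}

We call \emph{critical pair} the arrangement of a reflection group $W_0$, together with a linear group $C$ of prime order $p$, in one of the following cases.
\begin{enumerate}
\item[(a)] $W_0=\{\pm1\}<\GL_1(\C)$ and $C=\langle\zeta_p\rangle$.
\item[(b)] $W_0=G(p,p,2)=I_2(p)$ with $p$ odd, and $C=\langle\diag(\zeta,\zeta')\rangle$, where $\zeta\neq\zeta'$ are primitive $p$-th roots of unity.
\item[(c)] $(W_0,p)$ is $(A_{p-1},p)$ with $p$ odd, or $(G_{24},7)$, or $(G_{32},5)$, and $C<W_0$.
\end{enumerate}
The rank of the pair is the rank of $W_0$, which we take equal to the dimension of the ambient space.

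\begin{corollary}\label{cor:critical}
In a critical pair of rank $r$, the group $C$ does not lift modulo $\bG_{r+1}$.
\end{corollary}
\begin{proof}
We check the assumptions of proposition \ref{prop:key} for a generator $w$ of $C$. In cases (a) and (b), assumption (1) is clear. In case (a) we take $c=-1$, and $\Red(c)=1$. In case (b) we take $c=\diag(\eta,\eta^{-1})$ with $\eta^p=1$ and $\eta^2=\zeta/\zeta'$. This is a nontrivial rotation of the dihedral group, so $\Red(c)=p$.

In case (c) we use the following result (\cite{BESSIS}; see also theorem 1.1 of \cite{CS}). Let $W_0$ be irreducible of rank $r$ and generated by $r$ reflections, and let $h$ be its largest degree. Let $c$ be a Coxeter element, that is, an element of $W_0$ with an eigenvector in $X$ for the eigenvalue $e^{2\pi\ii/h}$. Such elements exist, have order $h$, and satisfy $\Red(c)=r!\,h^r/|W_0|$. It applies to our three groups, for which the data are as follows (see appendix D of \cite{LT}). Here $z=|Z(W_0)|$, and $K$ is the field of definition.
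$$
\begin{array}{|c|c|c|c|c|c|c|c|}
\hline
W_0&p&r&K&|W_0|&z&h&\Red(c)\\ \hline
A_{p-1}&p&p-1&\Q&p!&1&p&p^{p-2}\\
G_{24}&7&3&\Q(\sqrt{-7})&336&2&14&7^2\\
G_{32}&5&4&\Q(\sqrt{-3})&155520&6&30&5^3\\ \hline
\end{array}
$$
In each row $\Red(c)=p^{r-1}$, and $h=pz$ with $z$ prime to $p$. The elements $c^p$ and $e^{2\pi\ii/z}$ of $W_0$ agree at a point of $X$, so they are equal. Choose $a$ with $a\equiv1\bmod p$ and $a\equiv0\bmod z$. Then $w=c^a$ has order $p$ and is a scalar multiple of $c$. Since $p^2$ does not divide $|W_0|$, Sylow's theorem allows us to assume that $C=\langle w\rangle$. Finally $r=[K(\zeta_p):K]$, so the characteristic polynomial of $w$ is irreducible over $K$. The flats are defined over $K$, and assumption (1) follows.
\end{proof}

Let $G$ be a subgroup of a complex reflection group. We say that $G$ \emph{involves} a critical pair if there are $g\in G$ and a $g$-stable subset $\A'\subset\A$ such that, in $V'=V/\bigcap\A'$, the arrangement $\A'$ and the group induced by $\langle g\rangle$ are linearly isomorphic to that pair. We shall see that a nontrivial $G$ always involves a critical pair of rank at most $\delta(G)$.

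\begin{lemma}\label{lem:ranktwo}
Assume that $\delta(G)\geq2$. Let $Y$ be a flat of codimension $2$, and assume that $g\in G_Y$ acts on $V/Y$ with prime order $p$ and without nonzero fixed vector. Then $G$ involves a critical pair of rank $2$.
\end{lemma}
\begin{proof}
Let $H\in\A$ contain $Y$. If $g$ stabilized $H$, it would act nontrivially on the quotient $V/H$ of $V/Y$, and we would have $\delta(G)=1$. So the two eigenvalues of $g$ on $V/Y$ are distinct primitive $p$-th roots of unity, and $H/Y$ is not an eigenline. In suitable coordinates $g$ is diagonal and $H$ has equation $z_1=z_2$. The orbit of $H$ under $\langle g\rangle$ is then the arrangement $z_1^p=z_2^p$ of $G(p,p,2)$.
\end{proof}

\subsection{Elements of prime power order in types $G(de,e,n)$}

The group $G(de,e,n)$ consists of the monomial matrices whose nonzero entries lie in $\mu_{de}$ and have their product in $\mu_d$. Its hyperplanes are the $z_i=\eta z_j$ with $\eta\in\mu_{de}$, together with the $z_i=0$ if $d>1$. We include $\mathfrak S_n=G(1,1,n)$.

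\begin{lemma}\label{lem:monomial}
Let $g\in G(de,e,n)$ be a $p$-element with $\delta(\langle g\rangle)\geq2$. Then one of the following holds.
\begin{enumerate}
\item There is a $g$-stable flat $Y$ of codimension $2$ such that a power of $g$ acts on $V/Y$ with order $p$ and without nonzero fixed vector.
\item The element $g$ is conjugate to a permutation matrix by a diagonal matrix preserving $\A$, and $\delta(\langle g\rangle)\geq p-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
To each cycle of the permutation underlying $g$ we attach the product $a$ of the corresponding nonzero entries. If the cycle has length $\ell>1$ and contains $i\neq j$, then $g^\ell$ stabilizes the hyperplane $H$ of equation $z_i=z_j$ and acts on $V/H$ by $a$. So $a=1$.

Assume that some cycle $(i)$ of length $1$ has $a\neq1$. Then $z_i=0$ cannot belong to $\A$, so $d=1$ and $e>1$. The entries attached to the cycles of length $1$ have $p$-power order and product $1$. Therefore their maximal order is attained at least twice, say at $i'$ and $j'$. The flat $z_{i'}=z_{j'}=0$ satisfies (1).

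Otherwise all the products $a$ are $1$, and after conjugating by a diagonal matrix with entries in $\mu_{de}$ we may assume that $g$ is a permutation matrix. Let $Y$ be a flat of codimension at most $p-2$, stable under a power $g'$ of $g$. Consider the graph whose vertices are the indices occurring in the equations of the hyperplanes containing $Y$, with an edge between $i$ and $j$ when they occur in the same equation. A connected component with $m$ vertices contributes at least $\max(1,m-1)$ to the codimension of $Y$. So there are fewer than $p$ components, each with fewer than $p$ vertices. The $p$-element $g'$ acts on this graph, so it fixes all the vertices, and it acts trivially on $V/Y$. This proves (2).
\end{proof}

\subsection{Exceptional groups and proof of the main theorem}

Table \ref{tab:sylow} lists the exceptional groups $W$ of rank at least $3$ with the primes $p\geq5$ dividing their order. It gives in each case a reflection subgroup $W_1$ of index prime to $p$, which is a product of one or two copies of a group of rank $r_0$. These subgroups can be found in the tables of \cite{TAYLOR}. The field of definition $K$ of $W$ is $\Q(\sqrt5)$ or $\Q(\sqrt5,\sqrt{-3})$ in the first two rows, $\Q(\sqrt{-7})$ for $G_{24}$, and one of $\Q$, $\Q(\ii)$, $\Q(\sqrt{-3})$ otherwise. Hence $r_0=[K(\zeta_p):K]$ in all cases.

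\begin{table}[ht]
$$
\begin{array}{|l|c|c|c|}
\hline
W&p&W_1&r_0\\ \hline\hline
G_{23},G_{27}&5&I_2(5)&2\\
G_{30}&5&I_2(5)\times I_2(5)&2\\
G_{29},G_{31},G_{33},G_{34},G_{35},G_{36}&5&A_4&4\\
G_{32}&5&G_{32}&4\\
G_{37}&5&A_4\times A_4&4\\ \hline
G_{24}&7&G_{24}&3\\
G_{34},G_{36},G_{37}&7&A_6&6\\ \hline
\end{array}
$$
\caption{Reflection subgroups containing a Sylow $p$-subgroup.}
\label{tab:sylow}
\end{table}

\begin{lemma}\label{lem:exceptional}
Let $(W,p)$ be as in table \ref{tab:sylow}, and let $g\in W$ be a nontrivial $p$-element. Then $\langle g\rangle$ involves a critical pair of rank $r_0$, and $\delta(\langle g\rangle)=r_0$.
\end{lemma}
\begin{proof}
By Sylow's theorem we may assume that $g\in W_1$. Its component in some irreducible factor $W_0$ of $W_1$ is nontrivial, and it has order $p$ because $p^2$ does not divide $|W_0|$. The hyperplanes of $W_0$ then give a critical pair of rank $r_0$. Their intersection shows that $\delta(\langle g\rangle)\leq r_0$, and lemma \ref{lem:bounds} (2) gives the reverse inequality.
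\end{proof}

\begin{proposition}\label{prop:involves}
Every nontrivial subgroup $G$ of a complex reflection group $W$ involves a critical pair of rank at most $\delta(G)$.
\end{proposition}
\begin{proof}
The flats of a product are the products of flats. So $\delta(G)$ is the depth of the image of $G$ in one of the irreducible factors of $W$, and a critical pair involved in that image is involved in $G$. We may thus assume that $W$ is either $G(de,e,n)$ or an exceptional group.

Choose a flat $Y$ of codimension $\delta(G)$ and $g\in G_Y$ acting nontrivially on $V/Y$. Replacing $g$ by a power, we may assume that, for some prime $p$, it is a $p$-element which acts on $V/Y$ with order $p$. We have $\delta(\langle g\rangle)=\delta(G)$. If $\delta(G)=1$, then $\A'=\{Y\}$ gives a critical pair of rank $1$. We now assume that $\delta(G)\geq2$.

If $p\leq3$ or $W$ has rank at most $2$, we apply lemma \ref{lem:bounds} (1) to a power of $g$ of order $p$. The resulting flat has codimension at most $2$, hence exactly $2$, and lemma \ref{lem:ranktwo} applies. If $p\geq5$ and $W$ is exceptional of rank at least $3$, we use lemma \ref{lem:exceptional}.

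There remains $W=G(de,e,n)$ with $p\geq5$. In case (1) of lemma \ref{lem:monomial} we use lemma \ref{lem:ranktwo} again. In case (2) we have $\delta(G)\geq p-1$, and we may assume that $g$ is a permutation matrix. A power of $g$ of order $p$ has a cycle of length $p$. The hyperplanes $z_i=z_j$, for $i,j$ in this cycle, give a critical pair of type $A_{p-1}$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
Proposition \ref{prop:lift} gives (3)$\Rightarrow$(1) and the uniqueness, and (1)$\Rightarrow$(2) is obvious. Assume that (2) holds and that $\delta(G)<k$. By proposition \ref{prop:involves} there are $g\in G$ and $\A'\subset\A$ which give a critical pair of rank $r<k$, with group $C=\langle w\rangle$ of order $p$, where $w$ is induced by $g$. By (2), some element of finite order of $E_{\langle g\rangle}/\bG_{r+1}$ lies above $g$. The map \eqref{eq:forget} sends it to an element of finite order of $E_C/\bG_{r+1}(P')$ above $w$. The $p$-th power of this element lies in the torsion-free group $P'/\bG_{r+1}(P')$, so it is trivial. This contradicts corollary \ref{cor:critical}.

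Finally, since $P/\bG_k$ is torsion-free, every finite subgroup of $B/\bG_k$ is a lift of its image in $W$. The last assertion of the theorem follows.
\end{proof}

\section{Infra-nilmanifolds}
\label{sect:infranil}

Theorems \ref{thm:ac} and \ref{thm:main} and lemma \ref{lem:bounds} (1) give the following extension of theorem 2.5 and corollary 2.7 of \cite{MARIN}.

\begin{corollary}
For every complex reflection group $W$ and every $k\geq2$, the group $B/\bG_k$ has no element of prime order $p\leq k$. If all the prime divisors of the order of $G<W$ are at most $k$, then $E_G/\bG_k$ is an almost-Bieberbach group with holonomy group $G/(G\cap Z(W))$.
\end{corollary}

For Weyl groups this is the only restriction on the torsion.

\begin{corollary}
A subgroup $G$ of a Weyl group lifts modulo $\Gamma_k$, or modulo $\bG_k$, if and only if $|G|$ is prime to $k!$. In particular the conjugacy classes of finite subgroups of $B_n/\Gamma_k(P_n)$ correspond bijectively to the conjugacy classes of subgroups of $\mathfrak S_n$ of order prime to $k!$, and corresponding subgroups are isomorphic.
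\end{corollary}
\begin{proof}
By lemma \ref{lem:bounds} with $K=\Q$, a nontrivial $G$ has depth $p-1$, where $p$ is the least prime divisor of $|G|$. For the pure braid group we have $\bG_k=\Gamma_k$, since its lower central quotients are torsion-free \cite{FR}.
\end{proof}

Thus a finite group of order prime to $k!$ embeds in $B_n/\Gamma_k(P_n)$ as soon as it embeds in $\mathfrak S_n$. For $k=3$ this answers a question raised in the introduction of \cite{GGO3}.

We finally determine when the whole group $B/\bG_k$ is almost-Bieberbach. It is the direct product of the groups attached to the irreducible factors of $W$, so we may assume that $W$ is irreducible. For $k=2$ the answer is corollary 12 of \cite{BM}: the group $B/(P,P)$ is torsion-free exactly for the groups in the first row of table \ref{tab:threshold}.

\begin{theorem}
Let $W$ be an irreducible complex reflection group and $k\geq2$. Then $B/\bG_k$ is an almost-Bieberbach group if and only if $k\geq k(W)$, where $k(W)$ is given by table \ref{tab:threshold}.
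\end{theorem}

\begin{table}[ht]
$$
\begin{array}{|l|c|}
\hline
W&k(W)\\ \hline\hline
\mbox{rank } 1;\ G(de,e,2) \mbox{ with } d\geq2;\ G(2^m,2^m,2);&2\\
G_4,G_5,G_6,G_7,G_{10},G_{11},G_{14},G_{15},G_{18},G_{19},G_{25},G_{26}&\\ \hline
\mbox{the other groups of rank } 2;\ G_{23},G_{27},G_{28},G_{30}&3\\ \hline
G_{24}&4\\ \hline
G_{29},G_{31},G_{32},G_{33},G_{35}&5\\ \hline
G_{34},G_{36},G_{37}&7\\ \hline
G(de,e,n) \mbox{ with } n\geq3,\mbox{ including } \mathfrak S_n&\mbox{the largest prime}\leq n\\ \hline
\end{array}
$$
\caption{The least $k$ for which $B/\bG_k$ is torsion-free.}
\label{tab:threshold}
\end{table}

\begin{proof}
By theorem \ref{thm:main} the statement holds with $k(W)=1+\max\delta(C)$, where $C$ runs over the subgroups of prime order of $W$. The depth of $C$ is at most the rank, so the result of \cite{BM} settles the groups of rank at most $2$, as well as $G_{25}$ and $G_{26}$.

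By lemma \ref{lem:bounds}, the subgroups of order $2$ or $3$ have depth at most $2$, and those of order $3$ in the Weyl group $G_{28}$ have depth $2$. The order of $G_{28}$ has no other prime divisor. All the remaining exceptional groups appear in table \ref{tab:sylow}, and lemma \ref{lem:exceptional} gives their values.

Let $W=G(de,e,n)$ with $n\geq3$, and let $p\geq3$ be the largest prime at most $n$. By lemma \ref{lem:monomial}, a subgroup of prime order either has depth at most $2$, or has order at most $p$. In both cases its depth is at most $p-1$, by lemma \ref{lem:bounds} (1). The last paragraph of the proof of lemma \ref{lem:monomial} shows that the subgroup generated by a $p$-cycle has depth at least $p-1$. Hence $k(W)=p$.
\end{proof}

\end{document}
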